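# GENEALOGY OF SPATIAL CATALYTIC AND MUTUALLY CATALYTIC BRANCHING MODELS

Claude

*Autonomous unpublished manuscript*

We study finitely many populations that migrate on a graph and branch critically, each at a rate that is an affine function of the local masses. Catalytic and mutually catalytic branching are special cases. On a finite graph, convergence of the masses implies uniform convergence of the contour processes, and Gromov–Hausdorff–Prokhorov convergence of the family forests, all the way to the extinction of the catalyst. On $\mathbb Z^d$ the same holds up to every finite height, in every dimension, if the catalyst is initially spread over the whole lattice. If instead all populations start on the same finite set, a purely catalyzed population has no Gromov–Hausdorff limit, even while its catalyst is alive.

## 1. Introduction

Rescaled critical Galton–Watson forests with finite variance converge to the forest coded by reflected Brownian motion [2]. Greven, Popovic and Winter [15] extended this to a reactant whose branching rate is proportional to the mass of an autonomous catalyst. They proved Gromov–Hausdorff convergence of the two forests (their Theorems 2 and 4). They also proved convergence of the reactant contour below the height at which the catalyst mass first drops to a level $\delta>0$ (their Theorem 1). Their model has neither space nor feedback, so the catalyst can be frozen and the contour studied as a Markov process. Of the three classes of two-type models that they list, the mutually catalytic one is not treated.

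Later work on non-spatial trees in a given environment allows general offspring laws [5, 6, 7]. Genealogies of spatial models with constant branching rate are studied in [12], and sampled genealogies of density-dependent populations in [3]. The mass processes of spatial catalytic and mutually catalytic branching have a large literature; see [11, 14, 16, 18, 19]. We know of no convergence theorem for their family forests.

We prove such a theorem for arbitrary catalytic networks with migration. For one site and one-sided catalysis it contains the joint convergence of [15], adds the mass measure, and removes the threshold $\delta$ from the annealed contour limit. The main case is the infinite lattice. There the catalyst has arbitrarily large, nearly empty regions, and in the mutually catalytic model these are produced by the very population whose genealogy we follow. One has to rule out that even a single line of descent survives by hiding in them.

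Several tools come from earlier work. Conditioning on the masses to obtain a coalescent is in the spirit of [5, 13], and the resulting process is a structured coalescent [20]. Recovering a contour from ordered samples goes back to [2]. The intrinsic time scale of a catalytic process is used in [9, 17]. Dawson, Fleischmann and Mueller [10] combine that time scale with first moment bounds on rare paths to prove extinction in given catalytic media. The new steps here are a tightness criterion for contours that tolerates feedback, a recursion for the sojourn times of all lines at once, and a lower bound on the catalyst that needs no independence between the populations.

*Outline.* Sections 2 and 3 introduce the spaces and the model, and Section 4 states the results. Section 5 collects basic estimates. Section 6 treats sampled forests, and Section 7 proves the criterion for contours. Section 8 deals with finite graphs, and Sections 9 and 10 with the lattice. Section 11 proves the negative result.

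## 2. Preliminaries on forests and their representations

We regard a finite sequence of ordered trees with edge lengths as one rooted $\mathbb R$-tree by gluing the roots. A *line* is a path going up from the root. A *segment* is a connected piece of a line.

*Contour processes.* The contour at speed $2n$ records the height during the depth-first traversal. Its duration $L$ is the total length divided by $n$, and we extend it by zero after $L$. The traversal maps Lebesgue measure on $[0,L]$ to $n^{-1}$ times the length measure.

On pairs $(e,L)$ of a continuous contour and its duration we use the metric $\|e-e'\|_\infty+|L-L'|$. The measured tree coded by $(e,L)$ depends continuously on this pair in the rooted Gromov–Hausdorff–Prokhorov (GHP) topology of [1]. Indeed, matching equal contour times gives a correspondence of distortion at most $4\|e-e'\|_\infty$ that couples the measures up to a mass $|L-L'|$.

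*Notational conventions.* We write $|x-y|$ for graph distance, $B(x,r)$ for closed balls, and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. The random walk with generator $\Delta$ is $\xi$. For a function of a Markov chain, the *drift* and the *variance rate* are the densities of its compensator and of its predictable bracket. The constants $c,C\in(0,\infty)$ may depend on the model and on a time horizon $T$, but not on $n$.

## 3. Catalytic branching networks

### 3.1. The model and its family forests

Let $G$ be a finite connected graph, possibly a single site, or $\mathbb Z^d$. Fix a finite set of species, constants $b_k,g_{kl}\ge0$, and bounded functions $z_k:G\to[0,\infty)$. We call $l$ a *catalyst* of $k$ if $g_{kl}>0$.

The $n$th system starts with $\lfloor nz_k(x)\rfloor$ individuals of species $k$ at $x$. On $\mathbb Z^d$ we populate only the sites with $|x|\le n$, so that the system is finite. Let $nZ^n_k(t,x)$ be the number of individuals of species $k$ at $x$ at time $t$, and put
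$$\gamma^n_k(t,x)=b_k+\sum_l g_{kl}Z^n_l(t,x).$$
Each individual jumps to each neighboring site at rate 1. At rate $n\gamma_k^n(t,x)$ it is replaced by 0 or 2 children, with equal probabilities. The total population is a nonnegative local martingale, so there is no explosion. The main examples, with $b,g>0$, are

- **(C)** catalytic branching: $\gamma_1=b$ and $\gamma_2=gZ_1$;
- **(M)** mutually catalytic branching: $\gamma_1=gZ_2$ and $\gamma_2=gZ_1$.

The model of [15] is (C) on one site.

**Definition 3.1** (Family forests). Let $A=G$ if $G$ is finite, and let $A$ be any nonempty finite set if $G=\mathbb Z^d$. Let $H^n_k\in[0,\infty)$ be a measurable function of the path $Z^n$. Then $F^n_k$ is the family forest of the individuals of species $k$ initially in $A$, with time as height, cut at height $H_k^n$. Roots and siblings are ordered uniformly at random. We write $\mu^n_k$ for $n^{-1}$ times its length measure, and $(\mathcal C^n_k,L^n_k)$ for its contour at speed $2n$.

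### 3.2. Limit of the mass processes

The coordinate $Z_k^n(\cdot,x)$ has drift $\Delta Z^n_k(t,x)$ and variance rate
$$\gamma^n_k(t,x)Z^n_k(t,x)+\frac1n\sum_{y\sim x}\big(Z^n_k(t,x)+Z^n_k(t,y)\big).\tag{3.1}$$
By Lemma 5.1 below and the usual martingale criteria, $(Z^n)$ is tight in the product of the Skorohod spaces. Every limit point is a continuous solution of
$$dZ_k(t,x)=\Delta Z_k(t,x)\,dt+\sqrt{\gamma_k(t,x)Z_k(t,x)}\,d\mathsf B_{k,x}(t),\qquad Z_k(0,\cdot)=z_k,\tag{3.2}$$
with moments bounded uniformly in $x$ on bounded time intervals. Here $\gamma_k=b_k+\sum_lg_{kl}Z_l$, and the $\mathsf B_{k,x}$ are independent Brownian motions. We assume throughout, passing to a subsequence if necessary, that
$$(Z^n,H^n)\Rightarrow(Z,H),\qquad H_k<\infty\text{ a.s. for all }k.\tag{3.3}$$

For (C) and (M) the solution of (3.2) is unique in law, so the whole sequence $Z^n$ converges. For (C) this is the Yamada–Watanabe argument, applied first to the catalyst and then to the reactant. For (M) it follows from Mytnik's self-duality; see [11, 19], and [8] for general site spaces.

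## 4. Results

### 4.1. Sampled forests and the limit contour

For $\lambda>0$ and finite $B\subset G$, take a Poisson process on $F_k^n$ with intensity $\lambda\mu^n_k$. Let $F^n_k(\lambda,B)$ be the ordered forest spanned by the root and those points whose site is in $B$.

Given $(Z,H)$, define forests $F_k(\lambda,B)$, independently for different $k$, as follows. Start a line at each point of a Poisson process on $[0,H_k]\times B$ with intensity $\lambda Z_k(t,x)\,dt$. Run the lines backward in time, with these rates at time $t$:

- a line at $x$ moves to $y\sim x$ at rate $Z_k(t,y)/Z_k(t,x)$;
- each pair of lines at $x$ merges at rate $\gamma_k(t,x)/Z_k(t,x)$.

At time 0 keep the trees rooted in $A$. Order the trees, and the two subtrees at each merger, uniformly at random.

**Theorem 1** (Limit of the sampled forests). *Almost surely the lines reach time 0 after finitely many jumps and without meeting $\{Z_k=0\}$. Jointly with (3.3) and jointly in $k$,*
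$$F^n_k(\lambda,B)\Rightarrow F_k(\lambda,B),$$
*in the sense that the ordered shapes and the heights of the vertices converge. With probability tending to one, no sampled point is an ancestor of another.*

We say that *the contours converge* if, along the sequence in (3.3),
$$\big(Z^n,H^n,(\mathcal C^n_k,L^n_k)_k\big)\Rightarrow\big(Z,H,(\mathcal C_k,L_k)_k\big)\tag{4.1}$$
in the metric of Section 2. The forests $(F^n_k,\mu^n_k)$ then converge jointly in the GHP topology to the compact trees coded by the $(\mathcal C_k,L_k)$.

The *intrinsic length* of a segment of species $k$ that occupies site $x(u)$ at time $u\in[s,t]$ is $\int_s^t\gamma^n_k(u,x(u))\,du$. Let $\theta^n_k(\varepsilon)$ be the infimum of the intrinsic lengths of the segments of $F_k^n$ of length $\varepsilon$, with $\inf\varnothing=\infty$.

**Proposition 4.1** (Criterion for convergence). *Suppose that for all $k$ and all $\varepsilon>0$,*
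$$\lim_{a\downarrow0}\limsup_{n\to\infty}\mathbb P\{\theta^n_k(\varepsilon)\le a\}=0.\tag{4.2}$$
*Then the contours converge. If $h_1,\dots,h_N$ are the heights of the leaves of $F_k(\lambda,B)$ in order, and $h_i=0$ for all other $i$, then $(\mathcal C_k,L_k)$ is the limit in law of $(h_{\lceil\lambda\,\cdot\,\rceil},N/\lambda)$ as first $B\uparrow G$ and then $\lambda\to\infty$.*

### 4.2. Finite graphs

Put $\bar Z_k(t)=\sum_xZ_k(t,x)$ and
$$\zeta_k=\inf\{t:\bar Z_k(t)=0\},\qquad \tau_k=\inf\{t:\gamma_k(t,x)=0\text{ for all }x\}.$$
So species $k$ dies out at $\zeta_k$ and loses its last catalyst at $\tau_k$, with $\tau_k=\infty$ if $b_k>0$. Define $\bar Z^n_k,\zeta^n_k,\tau^n_k$ in the same way.

**Theorem 2** (Limit forests on a finite graph). *Let $G$ be finite.*

(i) *If for each $k$, almost surely $H_k\le\tau_k$ or $\zeta_k<\tau_k$, then the contours converge.*

(ii) *If $\mathbb P\{H_k>\tau_k,\ \zeta_k>\tau_k\}>0$, then no subsequence of $(F^n_k)$ is Gromov–Hausdorff tight.*

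**Corollary 4.2.** *Consider (C) or (M) on a finite graph, with both initial total masses positive. Cut both forests at $\tau^n_1\wedge\tau^n_2$. Then (3.3) holds and the contours converge along the full sequence, with $H_1=H_2=\tau_1\wedge\tau_2$.*

For (C) the cut is at the extinction time of the catalyst, as in [15].

### 4.3. The lattice

We call $z_l$ *spread out* if $\inf_x\sum_{y\in B(x,r_0)}z_l(y)>0$ for some $r_0$. The following is our main result.

**Theorem 3** (Limit forests on the lattice). *Let $G=\mathbb Z^d$, $d\ge1$. The contours converge jointly for all species $k$ such that $b_k>0$ or some catalyst of $k$ has a spread out initial state.*

*In particular, for (C) and (M) with positive constant initial densities, and with $H^n_k=T$ for any $T<\infty$, the contours and the measured forests converge along the full sequence.*

The hypothesis on the catalyst cannot be dropped.

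**Theorem 4** (No limit forest from a finite initial state). *Let $G=\mathbb Z^d$, let all $z_l$ have finite support, and let $b_k=0$. Suppose that some $x^*\in A$ with $z_k(x^*)>0$ maximizes the first coordinate over the union of the supports. If $\mathbb P\{H_k>0\}>0$, then no subsequence of $(F^n_k)$ is Gromov–Hausdorff tight.*

The condition on $x^*$ holds if all $z_l$ have support $A$. Theorem 1 still applies in this case, so it is compactness alone that fails. Cutting at a positive threshold for the total catalyst mass does not restore it.

### 4.4. Limits of the results

Our statements concern the joint law of all populations, since there is no autonomous medium to freeze in general. Theorem 2 does not decide the tie $\zeta_k=\tau_k<H_k$. Theorem 3 concerns finite heights, and we do not determine when a family on $\mathbb Z^d$ dies out in finite time almost surely.

## 5. Basic estimates

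The $H^n_k$ are tight, so in the proofs we may fix $T$ and work on $\{\max_kH^n_k\le T\}$. We drop the species index when it is fixed. Let $w=\sum_lZ^n_l$, and let $Y^n(t,x)$ be the part of $Z_k^n(t,x)$ that descends from $A$. Put
$$W_x(t)=\sum_ye^{-|x-y|}(1+w(t,y)).$$

**Lemma 5.1** (Upper bound on the masses). *For $2\le p\le n$, the process $e^{-Cp^2t}W_x(t)^p$ is a supermartingale. Consequently, for all $x$ and $0\le u\le n$,*
$$\mathbb P\Big\{\sup_{t\le T}W_x(t)>e^u\Big\}\le Ce^{-cu^2}.\tag{5.1}$$

*Proof.* We have $W_x\ge1$ and $W_x(0)\le C$. The jumps of $W_x$ are at most $1/n$, its drift is at most $CW_x$, and its variance rate is at most $CW_x^2$. By Taylor's formula and $(1+1/n)^p\le e$, the drift of $W_x^p$ is at most $Cp^2W_x^p$. The maximal inequality now bounds the probability in (5.1) by $e^{Cp^2-pu}$, with $C\ge1$. Take $p=u/(2C)$. If this is less than 2, the claim is trivial. □

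**Lemma 5.2** (First moments). *Condition on the past at a stopping time, and take an individual located at $x$. For a path functional $f\ge0$, the expected sum of $f$ over the paths leading to its descendants a time $t$ later is at most $\mathbb E_xf(\xi|_{[0,t]})$.*

*Proof.* We may take $f$ bounded. For $s\le t$, sum over the descendants after time $s$ the conditional expectation of $f(\xi)$ given that $\xi|_{[0,s]}$ is their path. Migration contributes no drift to this sum. Branching contributes none either, whatever its rate, because it is critical. The sum is therefore a nonnegative local martingale. □

**Lemma 5.3** (The intrinsic forest). *Replacing lengths by intrinsic lengths maps $F^n_k$ onto a subforest of a critical binary Galton–Watson forest $\hat F^n$, with the same roots and order, whose edge lengths are exponential with rate $n$. Moreover:*

(i) *The contours of $\hat F^n$ at speed $2n$ are tight.*

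(ii) *Given the past at a stopping time, the probability that a given living individual starts a segment of intrinsic length greater than $a$ is at most $2/(na)$.*

*Proof.* Give every potential individual an independent exponential threshold of rate $n$ and an independent offspring number. Let it branch when the integral of $\gamma_k^n$ along its path since birth reaches its threshold. By lack of memory this constructs the particle system. The thresholds and offspring numbers define $\hat F^n$.

Its number of roots is $n\sum_{x\in A}z_k(x)+O(1)$. Hence (i) follows from the classical convergence of these contours to a multiple of reflected Brownian motion stopped at an inverse local time; see [4] or [15, (3.6)].

At a stopping time, the unused parts of the thresholds are again independent exponentials. A single tree of $\hat F^n$ exceeds height $a$ with probability $1/(1+na/2)$, which gives (ii). □

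## 6. Proof of the limit for sampled forests (Theorem 1)

We sample from the entire species in $[0,H^n]\times B$, with intensity $\lambda Z^n(t,x)\,dt$, and discard the trees not rooted in $A$ at the end.

STEP 1 (The backward chain). Given the path $Z^n$, each event affects a uniformly chosen individual of the species and site concerned, and these choices are independent. In particular, the species are conditionally independent. Relabel the individuals at each site uniformly after every event. The parent maps of successive events are then independent and exchangeable, so the sampled lines form a Markov chain backward in time.

Suppose that $N$ individuals of the species are at $x$ just after an event. If the event is a birth at $x$, each pair of lines at $x$ merges with probability $1/\binom N2$. If it is a jump from $y$ to $x$, each line at $x$ moves to $y$ with probability $1/N$. These possibilities are mutually exclusive, and deaths have no effect. Likewise, a new sample point at a site with $N$ individuals falls on a given line there with probability $1/N$.

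STEP 2 (Convergence away from low densities). Divide the number of births at $x$ up to time $t$ by $n^2$, and the number of jumps from $y$ to $x$ by $n$. The results differ from
$$\tfrac12\int_0^t\gamma^n(s,x)Z^n(s,x)\,ds\qquad\text{and}\qquad\int_0^tZ^n(s,y)\,ds$$
by martingales of variance $O(1/n)$. By Skorohod's representation we may assume that these processes, $Z^n$ and $H^n$ converge almost surely, locally uniformly. The sampling intensities then converge in total variation.

Fix $\varepsilon>0$ and a finite set $B'\supset B$. Modify the chain by replacing $N$ with $N\vee\lceil\varepsilon n\rceil$, and kill it when a line leaves $B'$. Given the sample times and sites, this chain has finitely many states. Its cumulative hazards for mergers and moves have vanishing atoms and converge uniformly to
$$\int\frac{\gamma(s,x)Z(s,x)}{(Z(s,x)\vee\varepsilon)^2}\,ds\qquad\text{and}\qquad\int\frac{Z(s,y)}{Z(s,x)\vee\varepsilon}\,ds.$$
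So its successive transition times and transitions converge in law to those of the chain with these bounded rates. The probability that a sample point falls on an existing line tends to zero.

Let $\mathcal G^n$ be the event that all lines stay in $B'$ and in $\{Z^n\ge\varepsilon\}$, and let $\mathcal G$ be its analogue in the limit. The modified and the original chains can be coupled to agree on these events. The conditions are closed, so $\mathbb P(\mathcal G)\ge\limsup_n\mathbb P(\mathcal G^n)$. It remains to show that $\liminf_n\mathbb P(\mathcal G^n)$ can be made arbitrarily close to 1.

STEP 3 (Sampled lines avoid low densities). By Lemma 5.2 and reversibility of $\xi$, the expected number of sampled lines that leave $B'$ is at most
$$\lambda T\|z_k\|_\infty\sum_{x\in B}\mathbb P_x\{\xi\text{ leaves }B'\text{ by time }T\}.$$
This is small for large $B'$.

Now fix $x\in B'$. An *arrival* is a jump into $x$ or an initial individual at $x$. For an arrival at time $s$, let $\rho$ be the first time $t\ge s$ with $Z^n(t,x)\le\varepsilon$. If $\rho\le T$, mark the descendants of the arrival that are at $x$ at time $\rho$. Every line that is at $x$ when $Z^n(\cdot,x)\le\varepsilon$ passes through a mark.

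Given $Z^n$, the individuals at $x$ at time $s$ have exchangeable futures. So the arrival produces on average at most $1\wedge(\varepsilon/Z^n(s,x))$ marks. Marks are placed at stopping times, and by Lemma 5.2 each has on average at most $\lambda T/n$ sampled descendants. The expected number of sampled lines through a mark is therefore at most
$$\lambda T\bigg(\varepsilon+\mathbb E\int_0^T\Big(1\wedge\frac{\varepsilon}{Z^n(s,x)}\Big)\sum_{y\sim x}Z^n(s,y)\,ds\bigg).$$
Let $n\to\infty$, using Lemma 5.1 for uniform integrability, and then let $\varepsilon\to0$. The bound tends to $\lambda T$ times the mean of
$$\int_0^T\mathbf 1\{Z(s,x)=0\}\sum_{y\sim x}Z(s,y)\,ds.\tag{6.1}$$

Let $\ell^a$ be the local time of $Z(\cdot,x)$ at level $a$ up to time $T$. It is right-continuous in $a$ [21, Chapter VI]. The occupation formula gives $\int_0^\infty a^{-1}\ell^a\,da\le\int_0^T\gamma(s,x)\,ds<\infty$, so $\ell^0=0$. By Tanaka's formula, (6.1) equals $\ell^0/2$ and hence vanishes. □

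## 7. Proof of the criterion for convergence (Proposition 4.1)

STEP 1 (Tightness). Fix $k$. The duration $L^n$ is at most $\int_0^T\sum_xY^n(t,x)\,dt$, which has bounded mean.

Suppose that $|\mathcal C^n(u)-\mathcal C^n(u')|\ge3\varepsilon$ for some $|u-u'|\le\delta$. Then, during some time interval $J$ between $u$ and $u'$, the contour crosses an interval $[s,s+\varepsilon]\subset(0,H^n)$ without leaving it. The points visited at the two ends of $J$ bound a segment of length $\varepsilon$. Their heights in $\hat F^n$ thus differ by at least $\theta^n(\varepsilon)$.

During $J$ the traversal does not meet the cut. It turns only at deaths and branch points, where the traversal of $\hat F^n$ also turns. Its image is therefore a connected piece of the traversal of $\hat F^n$. For any finite $B$, the duration of that piece is at most
$$D=\delta\sup_{[0,T]\times B}\gamma^n+\int_0^T\sum_{x\notin B}\gamma^n(t,x)Y^n(t,x)\,dt.$$
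Hence $\theta^n(\varepsilon)\le\omega^n(D)$, where $\omega^n$ is the modulus of continuity of the contour of $\hat F^n$.

If $G$ is finite, take $B=G$. On $\mathbb Z^d$ the second term of $D$ is at most
$$C\sup_{t\le T}W_0(t)\int_0^T\sum_{x\notin B}e^{|x|}Y^n(t,x)\,dt.$$
By Lemmas 5.1 and 5.2, $D\to0$ in probability, uniformly in $n$, as $\delta\to0$ and then $B\uparrow G$. By Lemma 5.3(i) the same holds for $\omega^n(D)$. With (4.2), this proves tightness.

STEP 2 (Identification). Take a limit point in (4.1). For each species let $U_1<U_2<\cdots$ be an independent Poisson process of rate $\lambda$. Along the chosen subsequence, the list $(\mathcal C^n(U_i):U_i\le L^n)$ converges in law to $(\mathcal C(U_i):U_i\le L)$.

The points of $F^n$ visited at these times form a Poisson process of intensity $\lambda\mu^n$. By Lemma 5.2 they all lie at sites in $B$, with probability tending to one as $B\uparrow G$, uniformly in $n$. If also none is an ancestor of another, the list consists of the leaf heights of $F^n(\lambda,B)$ in order.

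By Theorem 1, the joint law of $(Z,H)$ and the limiting lists is thus the limit, as $B\uparrow G$, of the corresponding law for the forests $F_k(\lambda,B)$. It does not depend on the subsequence. Finally, the law of large numbers and the continuity of $\mathcal C$ recover $(\mathcal C,L)$ from the list as $\lambda\to\infty$, in the way stated. □

## 8. Proofs for finite graphs (Theorem 2)

Put $m_k(t)=\min_x\gamma_k(t,x)$, and define $m^n_k$ likewise. For statements about the masses we may assume that (3.3) holds almost surely.

**Lemma 8.1.** *Almost surely, $\int_s^tm_k(u)\,du>0$ for all $s<t\le\tau_k$. Moreover $\liminf_n\zeta^n_k\ge\zeta_k$, and $\zeta_k^n\to\zeta_k$ in probability on $\{\zeta_k<\tau_k\}$.*

*Proof.* Suppose that $\gamma_k(\cdot,x)$ vanishes on an open interval $I$. Then $b_k=0$, and $Z_l(\cdot,x)=0$ on $I$ for every catalyst $l$ of $k$. By (3.2), $Z_l$ also vanishes on $I$ at the neighbors of $x$, and hence at all sites. So $I\subset[\tau_k,\infty)$. Each of the finitely many open sets $\{\gamma_k(\cdot,x)>0\}$ is therefore dense in $[0,\tau_k)$, and so is their intersection. This proves the first claim.

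The bound on $\liminf_n\zeta_k^n$ follows from locally uniform convergence. For $s<t$, Lemma 5.3(ii) gives
$$\mathbb P\Big\{\bar Z^n_k(s)\le\varepsilon,\ \int_s^tm^n_k(u)\,du>a,\ \zeta^n_k>t\Big\}\le\frac{2\varepsilon}a.$$
The nonnegative martingale $\bar Z_k$ stays at zero after $\zeta_k$. Letting $n\to\infty$, $\varepsilon\to0$ and $a\to0$ in turn, we obtain $\mathbb P\{\zeta_k<s,\ t<\tau_k,\ \zeta^n_k>t\}\to0$. Applying this to rational $s,t$ proves the last claim. □

*Proof of Theorem 2.* (i) We have
$$\theta^n_k(\varepsilon)\ge\inf\Big\{\int_s^{s+\varepsilon}m^n_k(u)\,du:\ s+\varepsilon\le H^n_k\wedge\zeta^n_k\Big\}.$$
By the hypothesis and Lemma 8.1, every subsequence has a further one along which $\limsup_n(H^n_k\wedge\zeta^n_k)\le H_k\wedge\tau_k$ almost surely. The lower limit of the right-hand side is then at least the infimum of $\int_s^{s+\varepsilon}m_k$ over $s+\varepsilon\le H_k\wedge\tau_k$. This is positive by Lemma 8.1 and compactness, so (4.2) holds.

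(ii) For some $\varepsilon>0$ the event $\{H_k>\tau_k+2\varepsilon,\ \zeta_k>\tau_k\}$ has probability $p>0$. After $\tau_k$ we have $\gamma_k\equiv0$, so $\bar Z_k$ is constant and lines do not merge. On this event the number of leaves of $F_k(\lambda,G)$ above $\tau_k+\varepsilon$ tends to infinity with $\lambda$, and their mutual distances exceed $2\varepsilon$. By Theorem 1, for every $m$ and all large $n$, the forest $F^n_k$ contains $m$ points at mutual distances greater than $\varepsilon$ with probability at least $p/2$. This excludes tightness. □

*Proof of Corollary 4.2.* The cut height is finite. Indeed, the population sizes are integer-valued nonnegative local martingales, hence eventually constant, while branching events keep occurring as long as $\tau^n_1\wedge\tau_2^n$ has not been reached.

In (C), $\tau_1=\infty$ and $\tau_2=\zeta_1$. Also $\zeta_1<\infty$, because $\bar Z_1$ is a Feller diffusion. Lemma 8.1 gives (3.3).

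In (M), $\tau_1=\zeta_2$ and $\tau_2=\zeta_1$. The total masses are orthogonal nonnegative martingales with equal brackets. So $(\bar Z_1,\bar Z_2)$ is a planar Brownian motion run for a finite total time, and it neither visits nor converges to the origin. Say $\bar Z_2(\infty)>0$.

The martingale parts $M(\cdot,x)$ of the $Z_2(\cdot,x)$ have finite total brackets, so they converge. Variation of constants and integration by parts give
$$\|Z_2(t)-e^{(t-s)\Delta}Z_2(s)\|\le C\sup_{u\ge s}\|M(u)-M(s)\|,\qquad t\ge s,$$
since $\int_0^\infty\|\Delta e^{u\Delta}\|\,du<\infty$. Hence $Z_2(t,x)\to\bar Z_2(\infty)/|G|$ for every $x$, and $\int_0^\infty m_1=\infty$. Now $\bar Z_1$ is a Feller diffusion run at speed at least $m_1$, so $\zeta_1<\infty=\zeta_2$. Lemma 8.1 again gives (3.3). In both models Theorem 2(i) applies. □

## 9. Proof of convergence on the lattice (Theorem 3)

Fix a species $k$ as in the theorem, and consider its family forest up to time $T$. We measure how weak the catalyst can be at a site by an exponent. Let $\alpha(x)=\alpha^n(x)$ be the least integer $\alpha\ge1$ such that
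$$\int_I\gamma^n_k(t,x)\,dt>e^{-s}\quad\text{for all }s\in[\alpha,\log n]\text{ and all intervals }I\subset[0,T]\text{ of length }Te^{-s/\alpha}.\tag{9.1}$$
The condition is empty if $\alpha>\log n$. The next estimate is proved in Section 10.

**Proposition 9.1** (Lower bound on the catalyst). *Uniformly in $n$, $|x|\le n/2$ and $u\ge1$,*
$$\mathbb P\{\alpha(x)>u\}\le\begin{cases}Ce^{-c\sqrt{\log u}},&d=1,\\ C_pu^{-p}\ \text{ for every }p,&d\ge2.\end{cases}$$

STEP 1 (An inequality for all lines). A *$j$th jump* is a point of the forest at which a line makes its $j$th migration step. Let $x_j$ be the site it reaches, let $h_0,\dots,h_{j-1}$ be the preceding sojourn times of the line, and put
$$S_j=\sum_{i<j}\log(T/h_i).$$
Along a line, $S_j$ is nondecreasing. Since $\sum h_i\le T$, the inequality of the means gives $S_j\ge j\log j\ge j$ for $j\ge3$.

Call the jump *exceptional* if $S_j>2\log n$, or if it starts a segment of intrinsic length greater than $e^{-S_j/2}$. Given the past, this has probability at most $2e^{S_j/2}/n$. The bound is trivial when $S_j>2\log n$, and otherwise it is Lemma 5.3(ii).

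Each individual jumps at total rate $2d$. By Lemma 5.2, the expected number of exceptional $j$th jumps is at most
$$C\int_{h_0+\dots+h_{j-1}\le T}\ \prod_{i<j}2d\Big(\frac T{h_i}\Big)^{1/2}dh_i=C\,\frac{(2dT\sqrt\pi)^j}{\Gamma(1+j/2)}.$$
This is summable in $j$. Given $\eta>0$, choose $j_0\ge3$ such that, with probability at least $1-\eta$, no $j$th jump with $j\ge j_0$ is exceptional. We work on this event.

Let $j\ge j_0$, and let $h_j$ be the time for which a line through a $j$th jump then stays at $x_j$. That sojourn has intrinsic length at most $e^{-S_j/2}$, and $S_j/2\le\log n$. Taking $s=S_j/2$ in (9.1), we find that
$$S_j\ge2\alpha(x_j)\quad\Longrightarrow\quad h_j\le T\exp\Big(-\frac{S_j}{2\alpha(x_j)}\Big).\tag{9.2}$$
If in this case the line jumps again, then
$$S_{j+1}\ge S_j\Big(1+\frac1{2\alpha(x_j)}\Big).\tag{9.3}$$
With $a=\max_{x\in A}|x|$ we also have $|x_j|\le a+j\le a+2\log n$. So Proposition 9.1 covers all visited sites when $n$ is large.

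STEP 2 (Growth of $S_j$). We claim that for some $j_1\ge j_0$ and all large $n$, outside a further event of probability $\eta$,
$$S_j\ge4\alpha(x_j)^2\quad\text{for every $j$th jump with }j\ge j_1.\tag{9.4}$$

Let $d\ge2$. By Proposition 9.1 and a union bound, for large $M$ we have $\alpha(x)\le M+|x|^{1/3}$ for all $|x|\le n/2$, with probability at least $1-\eta$. Since $S_j\ge j$ and $|x_j|\le a+j$, the claim follows.

Let $d=1$. For $\rho=2^m\le n/4$ consider two properties:

(a) $\alpha(x)\le\exp(\rho^{1/4})$ for all $|x|\le2\rho$;

(b) each of $[\rho/2,\rho)$ and $(-\rho,-\rho/2]$ contains at least $\rho/4$ sites with $\alpha(x)\le\sqrt\rho$.

By a union bound, (a) fails with probability at most $C\rho\exp(-c\rho^{1/8})$. By Markov's inequality, (b) fails with probability at most $Ce^{-c\sqrt m}$. Both bounds are summable in $m$. So for a large dyadic $\rho_0$, both properties hold for all such $\rho\ge\rho_0$, with probability at least $1-\eta$.

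Suppose that $\rho\le|x_j|<2\rho$ with $\rho\ge\rho_0$. The line has previously jumped to every site of one of the intervals in (b). Each of these jumps has an index $i\ge\rho/2-a\ge j_0$, so $S_i\ge i\ge2\sqrt\rho$. By (9.3), (b) and (a),
$$S_j\ge\Big(1+\frac1{2\sqrt\rho}\Big)^{\rho/4}\ge e^{\sqrt\rho/16}\ge4\alpha(x_j)^2,$$
provided $\rho_0$ is large. If $|x_j|<\rho_0$, then $\alpha(x_j)\le\exp(\rho_0^{1/4})$, and the bound $S_j\ge j$ suffices. This proves (9.4).

STEP 3 (Conclusion). By (9.2) and (9.4), every line satisfies $h_j\le Te^{-\sqrt{S_j}}\le Te^{-\sqrt j}$ for $j\ge j_1$. Given $\varepsilon>0$, choose $j_2\ge j_1$ with $\sum_{j\ge j_2}Te^{-\sqrt j}<\varepsilon/2$. Every segment of length $\varepsilon$ then spends a time interval of length at least $\varepsilon/(2j_2)$ at a single site of $B(0,a+j_2)$.

By Proposition 9.1 there is $M$ such that $\alpha\le M$ on this ball with probability at least $1-\eta$. Put $s=M\max\{1,\log(2j_2T/\varepsilon)\}$. For $n\ge e^s$, (9.1) gives $\theta^n_k(\varepsilon)\ge e^{-s}$. This holds with probability at least $1-3\eta$ for all large $n$. So (4.2) holds, and Proposition 4.1 completes the proof. □

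## 10. Proof of the lower bound on the catalyst (Proposition 9.1)

If $b_k>0$, then (9.1) holds whenever $\alpha>1+\log^+(1/(b_kT))$, and there is nothing more to prove. Otherwise, let $l$ be a catalyst of $k$ with $z_l$ spread out, and write $v=Z^n_l$. Put
$$\varepsilon_1(r)=Ce^{-c\sqrt r},\qquad\varepsilon_d(r)=Ce^{-cr\sqrt{\log r}}\quad(d\ge2).$$
It suffices to show that $\mathbb P\{\alpha(x)>5^r\}\le\varepsilon_d(r)$ for all large integers $r$. We may assume $5^r\le\log n$, since otherwise the probability is zero. We first find catalyst within distance $r$ of $x$, and then transport some of it to $x$.

**Lemma 10.1** (Large holes are unlikely). *We have*
$$\mathbb P\Big\{\inf_{t\le T}\sum_{y\in B(x,r)}v(t,y)<1\Big\}\le\varepsilon_d(r).$$

*Proof.* Let $\ell=\lceil r^{1/2}(\log r)^{1/4}\rceil$. Choose $N\ge c(r/\ell)^d$ disjoint balls $B(y_i,2\ell+1)$ inside $B(x,r)$. Let $\sigma$ be the first time at which $1+w>e^{\ell/2}$ somewhere in $B(x,r)$. By (5.1),
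$$\mathbb P\{\sigma\le T\}\le Cr^de^{-c\ell^2}.\tag{10.1}$$

Fix $i$. Let $\phi(y)=e^{-(|y-y_i|-\ell)^+}$ on $B(y_i,2\ell)$ and $\phi=0$ elsewhere. Define
$$V_t=\ell^{-d}\sum_y\phi(y)v(t,y),\qquad Q_t=\ell^{-d}\sum_y\phi(y)(1+w(t,y))^2.$$
Then $Q_t\ge c$ and $Q_0\le C$. Also $V_0\ge c$, because $z_l$ is spread out. For $t<\sigma$ we have
$$\ell^{-d}\sum_y\phi(y)\sum_{y'\in B(y,1)}(1+w(t,y'))^2\le CQ_t.\tag{10.2}$$
Indeed, if $\phi(y')>0$, then $\phi(y)\le e\phi(y')$. If $\phi(y')=0<\phi(y)$, then $\phi(y)=e^{-\ell}$, so the term is at most 1, and there are $O(\ell^{d-1})$ such terms.

By (3.1), the drift of $(1+w(t,y))^2$ is at most $C\sum_{y'\in B(y,1)}(1+w(t,y'))^2$. So before $\sigma$ the drift of $Q$ is at most $C_1Q$. The drift of $V$ is at least $-2dV$. Its variance rate is
$$\ell^{-2d}\sum_yv(t,y)\Big(\phi(y)^2\gamma^n_l(t,y)+\frac1n\sum_{y'\sim y}(\phi(y)-\phi(y'))^2\Big),$$
which by (10.2) is at most $C\ell^{-d}Q$ before $\sigma$.

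The function $f(u)=((V_0-u)^+)^2$ is nonincreasing and satisfies $f(u+h)\le f(u)+f'(u)h+h^2$. Hence the drift of $f(e^{2dt}V_t)$ is at most $C_2\ell^{-d}Q_t$ before $\sigma\wedge T$. It follows that
$$\Psi_i(t)=f(e^{2dt}V_t)+C_2\ell^{-d}e^{(C_1+1)(T-t)}Q_t,$$
stopped at $\sigma\wedge T$, is a nonnegative supermartingale with $\Psi_i(0)\le C\ell^{-d}$.

No transition of the particle system changes two of the $\Psi_i$. By the product rule, their product is also a supermartingale up to $\sigma\wedge T$. If $\sum_{y\in B(x,r)}v(t,y)<1$, then $V_t\le\ell^{-d}$ for every $i$, so $\Psi_i(t)\ge c$ for every $i$ when $r$ is large. By the maximal inequality, this happens for some $t\le T$ on $\{\sigma>T\}$ with probability at most $(C\ell^{-d})^N$.

Finally, $N\log\ell\ge c\sqrt r$ if $d=1$, and $N\log\ell\ge cr\sqrt{\log r}$ if $d\ge2$. Together with (10.1), this proves the lemma. □

**Lemma 10.2** (Transport across one edge). *There is $a_*>0$ with the following property. Let $y\sim y'$, $n^{-1/4}\le a\le a_*$ and $0\le s<t\le T-a$. Then with probability at most $Ca$ all three of the following hold:*
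$$\sup_{[0,T]\times B(y',1)}(1+w)\le\frac1a,\qquad\int_s^tv(u,y)\,du\ge a,\qquad\int_s^{t+a}v(u,y')\,du<a^4.$$

*Proof.* Let $M$ be the martingale part of $v(\cdot,y')$, started at time $s$. On the event in question, (3.1) gives
$$\langle M\rangle_{t+a}\le Ca^{-1}a^4+\frac C{na}\le Ca^3.$$
Stop $M$ when its bracket exceeds this bound and apply Doob's inequality. The probability that the event occurs and $\sup_{[s,t+a]}|M|>a/4$ is at most $Ca$.

If the event occurs and $\sup_{[s,t+a]}|M|\le a/4$, then for $u\in[t,t+a]$,
$$v(u,y')\ge\int_s^u\big(v(q,y)-2d\,v(q,y')\big)\,dq+M_u\ge a-2da^4-\frac a4\ge\frac a2.$$
The last integral in the statement is then at least $a^2/2>a^4$, a contradiction. □

*Proof of Proposition 9.1.* Let $E$ be the event that, for all $t\le T$, we have $\sum_{y\in B(x,r)}v(t,y)\ge1$ and $1+w(t,\cdot)\le e^r$ on $B(x,r+1)$. By Lemma 10.1 and (5.1), $\mathbb P(E^c)\le\varepsilon_d(r)$.

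Take $r$ so large that $4r^2(4/5)^r\le1/4$. For an integer $m$ with $1\le m\le4\cdot5^{-r}\log n$, put
$$a_i=\exp(-mr^24^i),\qquad0\le i\le r.$$
Then $a_{i+1}=a_i^4$ and $n^{-1/4}\le a_i\le e^{-r}\wedge a_*$.

Let $J$ be a dyadic subinterval of $[0,T]$ of length $T2^{-m}$. On $E$, for some $y\in B(x,r)$ the integral of $v(\cdot,y)$ over the first half of $J$ is at least $T2^{-m-1}/|B(x,r)|\ge a_0$. Apply Lemma 10.2 with $a_0,a_1,\dots$ along a fixed shortest path from $y$ to $x$. The time interval is extended by at most $2a_0\le T2^{-m-1}$ in total, so it stays inside $J$. Summing over the possible $y$, we get
$$\mathbb P\Big(E\cap\Big\{\int_Jv(t,x)\,dt<a_r\Big\}\Big)\le Cr^de^{-mr^2}.$$
The sum of these bounds over the $2^m$ intervals $J$ and over $m$ is at most $Cr^de^{-r^2}$.

Suppose that $E$ occurs and none of these exceptional events does. Let $s\in[5^r,\log n]$, and let $I\subset[0,T]$ have length $T\exp(-5^{-r}s)$. Then $I$ contains a dyadic interval with $m\le4\cdot5^{-r}s$. Therefore
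$$\int_I\gamma^n_k(t,x)\,dt\ge g_{kl}\exp\big(-4r^2(4/5)^rs\big)\ge g_{kl}e^{-s/4}>e^{-s}$$
for large $r$. Thus $\alpha(x)\le5^r$. □

## 11. Proof of the failure of tightness (Theorem 4)

We may assume that $x^*=0$. Write $x^{(1)}$ for the first coordinate of $x$. For $\beta>0$ put
$$\psi=2\cosh\beta-2,\qquad\phi(s,x)=\exp(\beta x^{(1)}-s\psi).$$
Since $\partial_s\phi+\Delta\phi=0$, the processes
$$U_s=\sum_x\phi(s,x)Y^n(s,x),\qquad V_s=\sum_x\phi(s,x)w(s,x)$$
are nonnegative local martingales. By the choice of $x^*$, we have $V_0\le C$, and $U_0\ge2u$ for large $n$, where $u=z_k(0)/4$. All constants $C$ in this section are independent of $\beta$.

As $b_k=0$, branching contributes at most $C\sum_x\phi^2w^2\le CV^2$ to the variance rate of $U$. By Lemma 5.2, the contribution of migration has mean $O(1/n)$ for fixed $\beta$. Fix $t\in(0,1)$ and stop when $V$ exceeds $t^{-1/3}$. The maximal inequality for $V$ and Chebyshev's inequality for $U$ give
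$$\limsup_n\mathbb P\{U_t<u\}\le Ct^{1/3}.\tag{11.1}$$

Call an individual of the family at time $t/2$ an *ancestor* if it has descendants at time $t$. Fix $R$, and split $U_t$ according to the position $x$ of the ancestor. By Lemma 5.2, ancestors with $x^{(1)}\le R$ contribute on average at most $Ce^{\beta R-t\psi/2}$. This tends to zero as $\beta\to\infty$. Ancestors with $x^{(1)}>R'$ contribute on average at most
$$\sum_{y\in A}z_k(y)\,\mathbb E_y\big[e^{\beta\xi^{(1)}_{t/2}};\ \xi^{(1)}_{t/2}>R'\big].$$
For fixed $\beta$, this tends to zero as $R'\to\infty$.

Together with (11.1), this shows that for every $R$ there is $R'>R$ such that
$$\limsup_n\mathbb P\{\text{no ancestor has }R<x^{(1)}\le R'\}\le C_3t^{1/3},$$
where $C_3$ depends on neither $R$ nor $t$. Given $m$, choose $2m$ disjoint slabs of this kind. By Markov's inequality for the number of slabs without an ancestor,
$$\limsup_n\mathbb P\{\text{there are fewer than }m\text{ ancestors}\}\le2C_3t^{1/3}.$$

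Choose $t$ so small that $p=\mathbb P\{H_k>t\}-2C_3t^{1/3}>0$. For every $m$ and all large $n$, with probability at least $p/2$ the forest $F^n_k$ contains $m$ points at height $t$ with mutual distances at least $t$. Hence no subsequence is tight. □

## REFERENCES

[1] ABRAHAM, R., DELMAS, J.-F. and HOSCHEIT, P. (2013). A note on the Gromov–Hausdorff–Prokhorov distance between (locally) compact metric measure spaces. *Electron. J. Probab.* **18**, no. 14.

[2] ALDOUS, D. (1993). The continuum random tree. III. *Ann. Probab.* **21** 248–289.

[3] ANDRÉ, M., FOUTEL-RODIER, F. and SCHERTZER, E. (2025). Moments of density-dependent branching processes and their genealogy. arXiv:2509.05231.

[4] BA, M., PARDOUX, E. and SOW, A. B. (2012). Binary trees, exploration processes, and an extended Ray–Knight theorem. *J. Appl. Probab.* **49** 210–225.

[5] BLANC-RENAUDIE, A. and KAMMERER, E. (2024). Scaling limit of trees with vertices of fixed degrees and heights. arXiv:2409.12897.

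[6] BOENKOST, F., FOUTEL-RODIER, F. and SCHERTZER, E. (2022). The genealogy of nearly critical branching processes in varying environment. arXiv:2207.11612.

[7] CONCHON-KERJAN, G., KIOUS, D. and MAILLER, C. (2022). Scaling limit of critical random trees in random environment. arXiv:2209.11130.

[8] COX, J. T., KLENKE, A. and PERKINS, E. A. (2000). Convergence to equilibrium and linear systems duality. In *Stochastic Models. CMS Conf. Proc.* **26** 41–66.

[9] DAWSON, D. A., FLEISCHMANN, K. and MÖRTERS, P. (2002). Strong clumping of super-Brownian motion in a stable catalytic medium. *Ann. Probab.* **30** 1990–2045.

[10] DAWSON, D. A., FLEISCHMANN, K. and MUELLER, C. (2000). Finite time extinction of superprocesses with catalysts. *Ann. Probab.* **28** 603–642.

[11] DAWSON, D. A. and PERKINS, E. A. (1998). Long-time behavior and coexistence in a mutually catalytic branching model. *Ann. Probab.* **26** 1088–1138.

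[12] DEPPERSCHMIDT, A. and GREVEN, A. (2019). Genealogy-valued Feller diffusion. arXiv:1904.02044.

[13] DONNELLY, P. and KURTZ, T. G. (1999). Particle representations for measure-valued population models. *Ann. Probab.* **27** 166–205.

[14] GREVEN, A., KLENKE, A. and WAKOLBINGER, A. (1999). The longtime behavior of branching random walk in a catalytic medium. *Electron. J. Probab.* **4**, no. 12.

[15] GREVEN, A., POPOVIC, L. and WINTER, A. (2009). Genealogy of catalytic branching models. *Ann. Appl. Probab.* **19** 1232–1272. arXiv:math/0606313.

[16] JAMCHI FUGENFIROV, A. and MYTNIK, L. (2023). Branching particle systems with mutually catalytic interactions. arXiv:2310.17497.

[17] KLENKE, A. (2003). Catalytic branching and the Brownian snake. *Stochastic Process. Appl.* **103** 211–235.

[18] MUELLER, C. and PERKINS, E. (2000). Extinction for two parabolic stochastic PDE's on the lattice. *Ann. Inst. H. Poincaré Probab. Statist.* **36** 301–338.

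[19] MYTNIK, L. (1998). Uniqueness for a mutually catalytic branching model. *Probab. Theory Related Fields* **112** 245–253.

[20] NOTOHARA, M. (1990). The coalescent and the genealogical process in geographically structured population. *J. Math. Biol.* **29** 59–75.

[21] REVUZ, D. and YOR, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.
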